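\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddt}{\frac{\dd}{\dd t}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the generalised It\^o formula\\ for L\'evy-driven Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bender, Knobloch and Oberacker proved an It\^o formula with Hitsuda-Skorokhod integrals for the
convolution of a Volterra kernel with a centred L\'evy process. We give a short proof of their
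theorem. Under the $S$-transform the formula becomes a deterministic identity that is linear in
the function $G$ being expanded. For $G(y)=e^{iuy}$ this identity is the fundamental theorem of
calculus, and Fej\'er's theorem extends it to all other $G$. The two cases of the original theorem
are treated at once, under weaker assumptions on the kernel and on the L\'evy process.
\end{abstract}

\noindent{\bf AMS 2010 Mathematics Subject Classification:} 60G22, 60H05, 60H07

\noindent{\bf Keywords:} Fej\'er's theorem, fractional L\'evy process, It\^o formula,
Skorokhod integral, $S$-transform

\section{Introduction}

Let $L$ be a centred, square-integrable, two-sided L\'evy process and let $f$ be a deterministic
Volterra kernel. This note concerns the \emph{L\'evy-driven Volterra process}
\begin{equation}\label{e.M}
 M(t)=\int_{-\infty}^t f(t,s)\,L(\dd s),\qquad t\ge0.
\end{equation}
Examples are $L$ itself, fractional Brownian motion and the fractional L\'evy processes of
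\cite{Mar06}. Since $M$ need not be a semimartingale, its change-of-variable formula involves
integrals of Skorokhod type.

In the Gaussian case such formulas were obtained by Malliavin calculus in \cite{AMN01} and by the
$S$-transform in \cite{Ben03}. Bender and Marquardt \cite{BM08} carried the second method over to
pure jump L\'evy processes with moments of all orders and smooth kernels of compact support.
Bender, Knobloch and Oberacker \cite{BKO15} (see also the thesis \cite{Obe15}) allowed a Gaussian
part, jumps and fractional kernels simultaneously. With $\dot f=\partial f/\partial t$, their
formula reads
\begin{equation}\label{e.ito1}
\begin{aligned}
G(M(T))&=G(0)+\frac{\sigma^2}{2}\int_0^T G''(M(t))
   \Big(\ddt\int_{-\infty}^t f(t,s)^2\,\dd s\Big)\dd t\\
&\quad+\sum_{0<t\le T}\big[G(M(t))-G(M(t-))-G'(M(t-))\Delta M(t)\big]\\
&\quad+\int_{-\infty}^T\int_{\R_0}\int_{0\vee s}^T
   \big(G'(M(t)+xf(t,s))-G'(M(t))\big)\,x\,\dot f(t,s)\,\dd t\;N^\diamond(\dd x,\dd s)\\
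&\quad+\int_0^T G'(M(t))\,M^\diamond(\dd t),
\end{aligned}
\end{equation}
whenever the Hitsuda-Skorokhod integrals, marked by diamonds, exist. Their main result
\cite[Theorem~16]{BKO15} also contains a second version, \eqref{e.ito2} below, for which the
existence of every term is part of the conclusion.

The proof in \cite{BKO15} shows that the $S$-transform of $G(M(t))$ is continuously differentiable
in $t$, by differentiating a Fourier inversion integral. This requires a Leibniz rule for singular
kernels, proved by uniform integrability. It also requires decay in the Fourier variable, which
leads to two cases: either $L$ has a Gaussian part, or $G,G',G''$ have integrable Fourier
transforms. Polynomial growth is then reached by showing that the stochastic terms converge in
$\L^2(\P)$ one by one, with the help of a maximal inequality from \cite{BKO15b}.

We avoid all of these steps by staying with the time-integrated identity. After the $S$-transform
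is applied, the formula is an equation between absolutely convergent integrals of $G$, $G'$ and
$G''$. For a single exponential $G(y)=e^{iuy}$ it says
\[
 e^{\Psi(T)}-1=\int_0^T\Psi'(t)\,e^{\Psi(t)}\,\dd t
\]
for an absolutely continuous function $\Psi$. Finite linear combinations and dominated convergence
give every other $G$. We never integrate over $u$, and we never approximate the stochastic terms.
The shorter argument also needs fewer assumptions than \cite{BKO15}:
\begin{itemize}
\item Functions of polynomial growth are allowed whether or not $L$ has a Gaussian part.
\item For growth of degree $q$, a moment of order $2q+2$ suffices in place of $4\vee(2q+2)$.
\item The kernel may be degenerate, and it need not be absolutely continuous in $s$.
\end{itemize}

Several ingredients are borrowed. Comparing $S$-transforms and computing the $S$-transform of
$e^{iuM(t)}$ are the starting point of \cite{BM08} and \cite{BKO15}. Checking a linear identity on
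exponentials first is a classical device, familiar from martingale problems \cite{SV79} and from
interpolation formulas for infinitely divisible laws \cite{HPS98}. The joint treatment of the
Gaussian part and the jumps by one random measure and one difference quotient follows
\cite{Ito56} and \cite{SUV07}. Our contribution is to arrange these so that the analytic work
described above is not needed. No result of \cite{BKO15,BKO15b,BM08} is used. We rely only on
standard facts, among them the classical It\^o formula, which is applied only to the exponential of
a martingale.

Section~\ref{s.setup} introduces the kernels and proves the path properties of $M$.
Section~\ref{s.S} recalls the integrals, and Section~\ref{s.ito} states and proves the theorem.
An elementary estimate on the kernel is left to the appendix.

\section{Set-up}\label{s.setup}

Fix $T>0$ and put $\R_0=\R\setminus\{0\}$. The process $L=(L(t))_{t\in\R}$ has c\`adl\`ag paths,
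Gaussian part $\sigma W$ with $\sigma\ge0$, jump measure $N$ and L\'evy measure $\nu$. We write
$\tilde N=N-\nu\otimes\dd s$. The underlying $\sigma$-algebra is the completion of the one
generated by $L$, and $(\mathscr F_t)_{t\in\R}$ is the usual augmentation of the filtration
generated by the increments of $L$ up to time $t$. The letter $C$ denotes constants whose value may
change from line to line. Set
\[
 \Lambda(\dd x,\dd s)=\sigma\,\delta_0(\dd x)\,W(\dd s)+x\,\tilde N(\dd x,\dd s),
 \qquad
 \mu(\dd x)=\sigma^2\delta_0(\dd x)+x^2\,\nu(\dd x).
\]
The measure $\mu$ is finite. The It\^o integral $H\mapsto\int H\,\dd\Lambda$ maps the predictable
fields in $\L^2(\P\otimes\mu\otimes\dd s)$ isometrically into $\L^2(\P)$, and it equals
$\int H\,\dd L$ if $H$ does not depend on $x$. If $L(1)\in\L^p(\P)$ for some $p\ge2$, then
\begin{equation}\label{e.kunita}
 \int_\R(1+|x|)^{p-2}\mu(\dd x)<\infty
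 \qquad\text{and}\qquad
 \E\Big|\int_\R h\,\dd L\Big|^p\le C\big(\|h\|_2^p+\|h\|_p^p\big)
\end{equation}
for all deterministic $h\in\L^2(\dd s)\cap\L^p(\dd s)$. These are the moment criterion for L\'evy
processes and Kunita's inequality, see \cite[Theorems~2.5.2 and~4.4.23]{App09}.

\begin{definition}\label{d.K}
A measurable function $f:\R^2\to\R$ belongs to $\mathcal K_0$ if there are $\tau\in[-\infty,0]$,
$C_0>0$, $\beta,\gamma\ge0$ with $\beta+\gamma<1$, and $\theta>\frac12\vee(1-\beta-\gamma)$ such
that
\begin{itemize}
\item[(i)] $f(t,s)=0$ if $s>t\ge0$ or $s<\tau$, and $f(0,\cdot)=0$ almost everywhere;
\item[(ii)] $f$ is continuous on $\{(t,s)\in\R^2:\tau\le s\le t\}$;
\item[(iii)] for $s\ne0$, the map $t\mapsto f(t,s)$ is $C^1$ on $(s,\infty)$, with
 $|\dot f(t,s)|\le C_0|s|^{-\beta}(t-s)^{-\gamma}$;
\item[(iv)] $|f(t,s)|\le C_0|s|^{-\theta}$ for $t\in[0,T]$ and $s\le-1$.
\end{itemize}
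We set $\dot f(t,s)=0$ for $s\ge t$, and $w(s)=(1+|s|)^{-\theta}$.
\end{definition}

The class $\mathcal K$ of \cite[Definition~2]{BKO15} is contained in $\mathcal K_0$. Indeed, the
conditions above are conditions (i)--(iii) and (v) there, where our (iv) is stated locally in $t$,
which is equivalent by compactness. For $0<d<\frac12$, the fractional kernel
$(t-s)_+^d-(-s)_+^d$ lies in $\mathcal K_0$, with $\beta=0$ and $\gamma=\theta=1-d$.

From now on $f\in\mathcal K_0$ and $M$ is given by \eqref{e.M}. Note that $w$ is bounded and
square-integrable. The next lemma, proved in the appendix, contains all that we use about $f$.

\begin{lemma}\label{l.kernel}
For almost every $s$ and all $t\in[0,T]$,
\begin{equation}\label{e.f}
 f(t,s)=f(s,s)\mathbf 1_{(0,t]}(s)+\int_0^t\dot f(r,s)\,\dd r .
\end{equation}
Moreover, for $\rho=1$ and for some $\rho\in(1,2)$,
\begin{equation}\label{e.w}
 \sup_{t\in[0,T],\,s\in\R}\frac{|f(t,s)|}{w(s)}<\infty
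 \qquad\text{and}\qquad
 \sup_{t\in[0,T]}\int_\R|\dot f(t,s)|^\rho\,w(s)^{2-\rho}\,\dd s<\infty .
\end{equation}
\end{lemma}

As for fractional L\'evy processes in \cite{Mar06}, second moments are enough to control the paths.

\begin{lemma}\label{l.M}
On $[0,T]$ the process $M$ has a c\`adl\`ag modification, used from now on, with
$\Delta M(t)=f(t,t)\Delta L(t)$. If $L(1)\in\L^p(\P)$ with $p\ge2$, then
$\sup_{t\le T}\E|M(t)|^p<\infty$.
\end{lemma}

\begin{proof}
The moment bound follows from \eqref{e.kunita} and \eqref{e.w}. By \eqref{e.f},
\[
 M(t)=\int_0^t f(s,s)\,L(\dd s)+\int_\R k_t\,\dd L,
 \qquad k_t(s)=\int_0^t\dot f(r,s)\,\dd r,
\]
and $|k_t|\le Cw$ almost everywhere. The first integral is c\`adl\`ag and has the stated jumps.
Take $\rho\in(1,2)$ as in \eqref{e.w}. For $0\le u<t\le T$, H\"older's inequality gives
\[
 \|k_t-k_u\|_2^2\le C\int_\R|k_t-k_u|^\rho w^{2-\rho}\,\dd s
 \le C(t-u)^{\rho-1}\int_u^t\!\int_\R|\dot f(r,s)|^\rho w(s)^{2-\rho}\,\dd s\,\dd r
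 \le C(t-u)^\rho .
\]
Since $\rho>1$, the isometry and Kolmogorov's criterion yield a continuous modification of the
second integral.
\end{proof}

\section{$S$-transform and Hitsuda-Skorokhod integrals}\label{s.S}

\subsection{The Segal-Bargmann transform}

Let $\Xi$ be the real linear span of the functions $g_1(x)g_2(s)$, where $g_2$ is a Schwartz
function and $g_1$ is a bounded Borel function that vanishes outside
$\{0\}\cup\{1/n\le|x|\le n\}$ for some $n$. Then $\Xi$ is dense in $\L^2(\mu\otimes\dd s)$, and
each $g\in\Xi$ satisfies $|g(x,s)|\le Cw(s)$.

Let $I_n$ be the $n$-fold integral with respect to $\Lambda$. The Wick exponential
$\mathcal E(g)=\sum_{n\ge0}I_n(g^{\otimes n})/n!$ belongs to $\L^2(\P)$, and the c\`adl\`ag
martingale $\mathcal E_s=\E[\mathcal E(g)\,|\,\mathscr F_s]$ is a Dol\'eans-Dade exponential:
\[
 \mathcal E(g)=1+\int_\R\int_\R\mathcal E_{s-}\,g(x,s)\,\Lambda(\dd x,\dd s).
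\]
The \emph{Segal-Bargmann transform}, or \emph{$S$-transform}, of a real or complex
$\varphi\in\L^2(\P)$ is
\[
 S_g[\varphi]=\E[\varphi\,\mathcal E(g)],\qquad g\in\Xi .
\]

This transform determines $\varphi$. Indeed, by the chaos expansion \cite{Ito56} we have
$\varphi=\sum_n I_n(\varphi_n)$ with symmetric $\varphi_n$, and so
$S_{\lambda g}[\varphi]=\sum_n\lambda^n\langle\varphi_n,g^{\otimes n}\rangle$ for $\lambda\in\R$.
The tensors $g^{\otimes n}$, $g\in\Xi$, are total among the symmetric square-integrable functions.

If a measurable family of random variables has integrable $\L^2(\P)$-norm, then its integral
converges absolutely almost surely, lies in $\L^2(\P)$ and commutes with $S_g$. We use this
consequence of the theorems of Minkowski and Fubini without further comment. Finally, for
predictable $H\in\L^2(\P\otimes\mu\otimes\dd s)$ the isometry gives
\begin{equation}\label{e.SIto}
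 S_g\Big[\int H\,\dd\Lambda\Big]
 =\E\iint H(x,s)\,\mathcal E_{s-}\,g(x,s)\,\mu(\dd x)\,\dd s
 =\iint S_g[H(x,s)]\,g(x,s)\,\mu(\dd x)\,\dd s .
\end{equation}

\subsection{Hitsuda-Skorokhod integrals}

\begin{definition}[{\cite[Definitions~8, 12 and~15]{BKO15}}]\label{d.HS}
Let $X$ be a random field or process whose values lie in $\L^2(\P)$ at almost every point. Each of
the following \emph{Hitsuda-Skorokhod integrals} is said to exist if some element of $\L^2(\P)$ has
the indicated $S$-transform for all $g\in\Xi$, and is then defined to be that element:
\begin{align*}
 S_g\Big[\int_{-\infty}^T\int_\R X(x,s)\,\Lambda^\diamond(\dd x,\dd s)\Big]
  &=\int_{-\infty}^T\int_\R S_g[X(x,s)]\,g(x,s)\,\mu(\dd x)\,\dd s,\\
 S_g\Big[\int_{-\infty}^T\int_{\R_0}X(x,s)\,N^\diamond(\dd x,\dd s)\Big]
  &=\int_{-\infty}^T\int_{\R_0}S_g[X(x,s)]\,(1+xg(x,s))\,\nu(\dd x)\,\dd s,\\
 S_g\Big[\int_0^T X(t)\,M^\diamond(\dd t)\Big]
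  &=\int_0^T S_g[X(t)]\,\ddt S_g[M(t)]\,\dd t .
\end{align*}
\end{definition}

\begin{remark}
In \cite{BKO15} the test functions are introduced on $\R_0\times\R$ but are also evaluated at
$x=0$. We leave the values at $x=0$ free, as injectivity requires when $\sigma>0$. The definition of
the $\Lambda^\diamond$-integral there has $\sigma g(0,\cdot)$ where ours has $\sigma^2g(0,\cdot)$.
This corresponds to rescaling $g(0,\cdot)$ in the parametrisation of the exponentials, and it gives
the same integral.
\end{remark}

Time derivatives occur only under time integrals, so we need them only almost everywhere. All of
them come from the following chain rule.

\begin{lemma}\label{l.chain}
Let $\psi:\R^2\to\C$ be measurable and $C^1$ in its second variable, with $\psi(s,0)=0$ and
$|\partial_a\psi(s,a)|\le C(|a|+w(s))$. Then $\Psi(t)=\int_{-\infty}^t\psi(s,f(t,s))\,\dd s$ is
absolutely continuous on $[0,T]$, with $\Psi(0)=0$ and, almost everywhere,
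\[
 \Psi'(t)=\psi(t,f(t,t))+\int_{-\infty}^t\partial_a\psi(s,f(t,s))\,\dot f(t,s)\,\dd s .
\]
\end{lemma}

\begin{proof}
For almost every $s$, \eqref{e.f} and the ordinary chain rule give
\[
 \psi(s,f(t,s))=\psi(s,f(s,s))\mathbf 1_{(0,t]}(s)
   +\int_0^t\partial_a\psi(s,f(r,s))\,\dot f(r,s)\,\dd r .
\]
Integrate over $s$. The last integrand is bounded by $Cw(s)|\dot f(r,s)|$, so Fubini's theorem
applies by \eqref{e.w} with $\rho=1$.
\end{proof}

Put $\bar g(s)=\int_\R g(x,s)\,\mu(\dd x)$, so that
$S_g[M(t)]=\int_{-\infty}^tf(t,s)\bar g(s)\,\dd s$ by \eqref{e.SIto}. The choices $\psi(s,a)=a^2$
and $\psi(s,a)=a\bar g(s)$ yield the two derivatives needed for \eqref{e.ito1}:
\begin{align}
 \ddt\int_{-\infty}^tf(t,s)^2\,\dd s
   &=f(t,t)^2+2\int_{-\infty}^tf(t,s)\dot f(t,s)\,\dd s,\label{e.var}\\
 \ddt S_g[M(t)]
   &=f(t,t)\bar g(t)+\int_{-\infty}^t\dot f(t,s)\bar g(s)\,\dd s.\label{e.SM}
\end{align}

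\section{Generalised It\^o formulas}\label{s.ito}

We can now state the result.

\begin{theorem}\label{t.main}
Let $f\in\mathcal K_0$ and $q\ge0$. Assume that $L(1)\in\L^{2q+2}(\P)$ and that $G\in C^2(\R)$
satisfies $|G'(y)|+|G''(y)|\le C(1+|y|)^q$. Then every term in
\begin{equation}\label{e.ito2}
\begin{aligned}
G(M(T))&=G(0)+\frac{\sigma^2}{2}\int_0^T G''(M(t))
   \Big(\ddt\int_{-\infty}^t f(t,s)^2\,\dd s\Big)\dd t\\
&\quad+\sum_{0<t\le T}\big[G(M(t))-G(M(t-))-G'(M(t-))\Delta M(t)\big]\\
&\quad+\int_{-\infty}^T\int_\R\int_{0\vee s}^T
   G'(M(t)+xf(t,s))\,\dot f(t,s)\,\dd t\;\Lambda^\diamond(\dd x,\dd s)\\
&\quad+\int_{-\infty}^T\int_{\R_0}\int_{0\vee s}^T
   \big(G'(M(t)+xf(t,s))-G'(M(t))\big)\,x\,\dot f(t,s)\,\dd t\,\nu(\dd x)\,\dd s\\
&\quad+\int_0^T G'(M(t-))f(t,t)\,L(\dd t)
\end{aligned}
\end{equation}
exists in $\L^2(\P)$, and the equality holds almost surely. If one of the two Hitsuda-Skorokhod
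integrals in \eqref{e.ito1} exists, then so does the other, and \eqref{e.ito1} holds almost surely.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~16]{BKO15}. Case (i) there assumes that $\sigma>0$, that $G,G',G''$
have growth of degree $q$, and that $L(1)\in\L^{4\vee(2q+2)}(\P)$. Case (ii) assumes that
$L(1)\in\L^4(\P)$ and that $G,G',G''$ and their Fourier transforms are integrable. Such functions
are bounded, so case (ii) is covered by $q=0$.

The exponent $2q+2$ in Theorem~\ref{t.main} cannot be lowered. For $M=L$ and
$G(y)=(1+y^2)^{(q+1)/2}$ it is necessary for $G(M(T))\in\L^2(\P)$.
\end{remark}

The proof uses two operators $A$ and $B$. Lemma~\ref{l.J} shows that $A$ accounts for the terms
known from the classical It\^o formula, and its derivative $B$ will account for the memory of $M$.
Proposition~\ref{p.key} is the Itô formula at the level of $S$-transforms. The theorem then follows
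by reading off the terms.

For the rest of this section, fix $q\ge0$ with $L(1)\in\L^{2q+2}(\P)$, and fix $g\in\Xi$. Let
$\mathcal G$ be the space of complex-valued $C^2$ functions with
\[
 \|G\|:=|G(0)|+\sup_{y\in\R}\frac{|G'(y)|+|G''(y)|}{(1+|y|)^q}<\infty .
\]
Note that $|G(y)|\le\|G\|(1+|y|)^{q+1}$. For $a,x\in\R$ define
\begin{align*}
 D_{a,x}G(y)&=a\int_0^1G'(y+\lambda ax)\,\dd\lambda=\frac{G(y+ax)-G(y)}{x},\\
 R_{a,x}G(y)&=a^2\int_0^1(1-\lambda)\,G''(y+\lambda ax)\,\dd\lambda
   =\frac{G(y+ax)-G(y)-axG'(y)}{x^2}.
\end{align*}
The quotients apply for $x\ne0$. At $x=0$ the values are $aG'(y)$ and $\frac12a^2G''(y)$. Set
\begin{align*}
 A_{s,a}G(y)&=\int_\R\big[R_{a,x}G(y)+g(x,s)\,D_{a,x}G(y)\big]\,\mu(\dd x),\\
 B_{s,a}G(y)&=\int_\R\big[D_{a,x}G'(y)+g(x,s)\,G'(y+ax)\big]\,\mu(\dd x).
\end{align*}
All estimates below rest on the following two facts. For $l=1,2$, $\lambda\in[0,1]$ and $a$ in a
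bounded set,
\begin{equation}\label{e.dom}
 |G^{(l)}(y+\lambda ax)|\le C\|G\|(1+|y|)^q(1+|x|)^q,
 \qquad\text{and}\qquad
 \int_\R(1+|x|)^{2q}\mu(\dd x)<\infty .
\end{equation}
The first holds by the definition of $\|G\|$, and the second by \eqref{e.kunita}. In particular,
$A_{s,a}G$ and $B_{s,a}G$ are well defined, and we may differentiate under the integral sign to get
$B_{s,a}G=\partial_aA_{s,a}G$.

\begin{lemma}\label{l.J}
Let $G\in\mathcal G$, let $I$ be a bounded interval $(r_0,r]$, and let $h$ be a bounded Borel
function. Let $Y$ be an adapted c\`adl\`ag process with $\sup_{s\in I}\E|Y(s)|^{2q}<\infty$. Then
the three terms of
\begin{align*}
 J&=\int_IG'(Y(s-))h(s)\,L(\dd s)+\frac{\sigma^2}{2}\int_IG''(Y(s))h(s)^2\,\dd s\\
 &\quad+\sum_{s\in I}\big[G\big(Y(s-)+h(s)\Delta L(s)\big)-G(Y(s-))
   -G'(Y(s-))h(s)\Delta L(s)\big]
\end{align*}
belong to $\L^2(\P)$, and $S_g[J]=\int_IS_g[A_{s,h(s)}G(Y(s))]\,\dd s$.
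\end{lemma}

\begin{proof}
Under $\dd s$-integrals we may interchange $Y(s-)$ and $Y(s)$. Consider the predictable fields
\[
 D=D_{h(s),x}G(Y(s-)),\qquad R=R_{h(s),x}G(Y(s-)),\qquad xR=D-G'(Y(s-))h(s).
\]
By \eqref{e.dom}, all three are square-integrable for the finite measure
$\P\otimes\mu\otimes\dd s$ on $\Omega\times\R\times I$. The first two terms of $J$ are
$\int_I\int_\R(D-xR)\,\dd\Lambda$ and $\int_I\int_{\{0\}}R\,\dd\mu\,\dd s$. The sum converges
absolutely, because $\E\int_I\int_\R|R|\,\dd\mu\,\dd s<\infty$, and it equals
\[
 \int_I\int_{\R_0}x^2R\,\dd N=\int_I\int_\R xR\,\dd\Lambda+\int_I\int_{\R_0}R\,\dd\mu\,\dd s .
\]
Hence each term lies in $\L^2(\P)$, and
$J=\int_I\int_\R D\,\dd\Lambda+\int_I\int_\R R\,\dd\mu\,\dd s$. Now apply \eqref{e.SIto}.
\end{proof}

\begin{proposition}\label{p.key}
For every $G\in\mathcal G$,
\begin{equation}\label{e.key}
\begin{aligned}
 S_g[G(M(T))]-G(0)&=\int_0^TS_g\big[A_{t,f(t,t)}G(M(t))\big]\,\dd t\\
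 &\quad+\int_0^T\int_{-\infty}^tS_g\big[B_{s,f(t,s)}G(M(t))\big]\,\dot f(t,s)\,\dd s\,\dd t .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We first treat exponentials and then extend by linearity.

\smallskip\noindent\underline{Part I.}
Let $G(y)=e^{iuy}$ with $u\in\R$, and put $\psi(s,a)=A_{s,a}G(0)$. The operators commute with
translations, so
\begin{equation}\label{e.eigen}
 A_{s,a}G=\psi(s,a)\,G,\qquad B_{s,a}G=\partial_a\psi(s,a)\,G .
\end{equation}
Moreover $\psi(s,0)=0$ and $|\partial_a\psi(s,a)|\le C(|a|+w(s))$, since $G'$ and $G''$ are
bounded. Thus Lemma~\ref{l.chain} applies to $\psi$. Let $\Psi$ be the function defined there.

Fix $t\in[0,T]$ and let $h=f(t,\cdot)$, $Y(r)=\int_{-\infty}^rh\,\dd L$ and $m(r)=S_g[G(Y(r))]$.
The martingale $Y$ is bounded in $\L^{2q+2}(\P)$ by \eqref{e.kunita}. The classical It\^o formula
\cite[Section~4.4]{App09} states that $G(Y(r))-G(Y(r_0))$ is the variable $J$ of Lemma~\ref{l.J}.
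By that lemma and \eqref{e.eigen},
\[
 m(r)=m(r_0)+\int_{r_0}^r\psi(s,h(s))\,m(s)\,\dd s,\qquad r_0<r\le t .
\]
Therefore $m(t)=m(r_0)\exp\int_{r_0}^t\psi(s,h(s))\,\dd s$. Let $r_0\to-\infty$. Then $Y(r_0)\to0$
in $\L^2(\P)$, so $m(r_0)\to1$. As $|\psi(s,h(s))|\le Cw(s)^2$ is integrable, we obtain
\[
 S_g[G(M(t))]=e^{\Psi(t)} .
\]
By \eqref{e.eigen} and Lemma~\ref{l.chain}, equation \eqref{e.key} now reads
$e^{\Psi(T)}-1=\int_0^T\Psi'(t)e^{\Psi(t)}\,\dd t$. This is true because $\Psi$ is absolutely
continuous and $\Psi(0)=0$.

\smallskip\noindent\underline{Part II.}
Say that $G_n\to G$ \emph{boundedly} in $\mathcal G$ if $\sup_n\|G_n\|<\infty$ and
$G_n^{(l)}\to G^{(l)}$ pointwise for $l=0,1,2$. In that case $A_{s,a}G_n\to A_{s,a}G$ and
$B_{s,a}G_n\to B_{s,a}G$ pointwise, by \eqref{e.dom} and dominated convergence. By \eqref{e.dom}
and \eqref{e.w}, the three random variables under $S_g$ in \eqref{e.key}, formed with $G_n$, are
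bounded uniformly in $n$ by
\[
 C(1+|M(T)|)^{q+1},\qquad C(1+|M(t)|)^q,\qquad C(1+|M(t)|)^q\,w(s),
\]
respectively. By Lemma~\ref{l.M}, the $\L^2(\P)$-norms of these bounds are at most $C$, $C$ and
$Cw(s)$. Also $w(s)|\dot f(t,s)|$ is integrable over $[0,T]\times\R$ by \eqref{e.w}. Hence the
integrals in \eqref{e.key} converge absolutely, and dominated convergence shows that \eqref{e.key}
is preserved under bounded convergence.

By Part~I and linearity, \eqref{e.key} holds for trigonometric polynomials of any period. If $G$
is periodic and $C^2$, then its Fej\'er means converge to $G$ uniformly together with their first
two derivatives, because taking Fej\'er means commutes with differentiation. So \eqref{e.key} holds
for all periodic $C^2$ functions.

Finally, let $G\in\mathcal G$. Choose a smooth $\chi$ with support in $(-1,1)$ that equals $1$ near
$0$. Let $G_n$ be the $2n$-periodic $C^2$ function that equals $G(y)\chi(y/n)$ on $[-n,n]$. On this
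interval $|G(y)|/n\le2\|G\|(1+|y|)^q$, so the product rule gives
\[
 |G_n'(y)|+|G_n''(y)|\le C(1+|y|)^q
\]
with $C$ independent of $n$. By periodicity the same bound holds on $\R$, since the right-hand side
is non-decreasing in $|y|$. On any bounded set, $G_n=G$ for large $n$. Thus $G_n\to G$ boundedly,
and \eqref{e.key} holds for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $J$ be the variable of Lemma~\ref{l.J} for $I=(0,T]$, $Y=M$ and $h(t)=f(t,t)$. By
Lemma~\ref{l.M}, its first and third terms are the $L$-integral and the sum in \eqref{e.ito2}. Let
\[
 K=\int_0^T\int_{-\infty}^t\int_\R D_{f(t,s),x}G'(M(t))\,\dot f(t,s)\,\mu(\dd x)\,\dd s\,\dd t .
\]
The integrand has $\L^2(\P)$-norm at most
\begin{equation}\label{e.bound}
 C(1+|x|)^q\,w(s)\,|\dot f(t,s)|,
\end{equation}
which is integrable by \eqref{e.dom} and \eqref{e.w}. The part of $K$ over $x\ne0$ is the
$\nu$-integral in \eqref{e.ito2}. By \eqref{e.var}, the part at $x=0$ and the second term of $J$
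add up to the $\sigma^2$-term in \eqref{e.ito2}. So all these terms lie in $\L^2(\P)$, as does
$G(M(T))$. To prove \eqref{e.ito2}, it remains to identify
\[
 \Phi=G(M(T))-G(0)-J-K\in\L^2(\P)
\]
as the $\Lambda^\diamond$-integral.

By Lemma~\ref{l.J}, $S_g[J]$ is the first integral in \eqref{e.key}. The contribution of the first
summand of $B$ to the second integral is $S_g[K]$. What is left of \eqref{e.key} is
\begin{equation}\label{e.Phi}
 S_g[\Phi]=\int_0^T\int_{-\infty}^t\int_\R
   S_g\big[G'(M(t)+xf(t,s))\big]\,g(x,s)\,\dot f(t,s)\,\mu(\dd x)\,\dd s\,\dd t .
\end{equation}
This integrand is again dominated by \eqref{e.bound}. For $s\ne0$ we have
$\int_0^T|\dot f(t,s)|\,\dd t<\infty$, so
\[
 U(x,s)=\int_{0\vee s}^TG'(M(t)+xf(t,s))\,\dot f(t,s)\,\dd t\in\L^2(\P).
\]
Fubini's theorem turns \eqref{e.Phi} into
$S_g[\Phi]=\int_{-\infty}^T\int_\R S_g[U(x,s)]\,g(x,s)\,\mu(\dd x)\,\dd s$. Since $g\in\Xi$ was
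arbitrary, the $\Lambda^\diamond$-integral of $U$ exists and equals $\Phi$. This proves
\eqref{e.ito2}.

We turn to \eqref{e.ito1}. Let $V(x,s)$ be the integrand of the $N^\diamond$-integral there, and
let $\Phi_1$ and $\Phi_2$ be the last two terms of \eqref{e.ito2}. Then, using \eqref{e.SIto} for
$\Phi_2$,
\[
 S_g[\Phi_1]=\int_{-\infty}^T\int_{\R_0}S_g[V(x,s)]\,\nu(\dd x)\,\dd s,
 \qquad
 S_g[\Phi_2]=\int_0^TS_g[G'(M(t))]\,f(t,t)\,\bar g(t)\,\dd t .
\]
In \eqref{e.Phi}, write $G'(M(t)+xf(t,s))$ as the sum of $G'(M(t))$ and a difference, which
vanishes at $x=0$. Adding the three $S$-transforms and using \eqref{e.SM} gives
\begin{align*}
 S_g[\Phi+\Phi_1+\Phi_2]
 &=\int_{-\infty}^T\int_{\R_0}S_g[V(x,s)]\,(1+xg(x,s))\,\nu(\dd x)\,\dd s\\
 &\quad+\int_0^TS_g[G'(M(t))]\,\ddt S_g[M(t)]\,\dd t .
\end{align*}
The two expressions on the right define the two Hitsuda-Skorokhod integrals in \eqref{e.ito1}. If
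one of them is the $S$-transform of an element of $\L^2(\P)$, then so is the other, and the two
integrals add up to $\Phi+\Phi_1+\Phi_2$. Substituting this into \eqref{e.ito2} gives
\eqref{e.ito1}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l.kernel}]
We refer to the conditions of Definition~\ref{d.K}. For $s>t$ both sides of \eqref{e.f} vanish. For
$s<0$, \eqref{e.f} follows from (iii) whenever $f(0,s)=0$, which holds for almost every $s$. For
$0<s\le t$ it follows from continuity at the diagonal and the bound in (iii), which is integrable
in time because $\gamma<1$.

The first bound in \eqref{e.w} follows from (iv) for $s\le-1$, and from (i), (ii) and compactness
for $s\ge-1$. For the second, put $\alpha=\beta+\gamma$. By (iii),
\[
 |\dot f(t,s)|\le C_0\big(|s|\wedge|t-s|\big)^{-\alpha}.
\]
So the integral over $[-1,t]$ is bounded uniformly in $t\in[0,T]$ if $\rho\alpha<1$. For $s\le-1$
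the integrand is at most $C|s|^{-\rho\alpha-(2-\rho)\theta}$, which is integrable if
$\rho\alpha+(2-\rho)\theta>1$. Both inequalities hold at $\rho=1$, and hence also for all $\rho>1$
close enough to $1$.
\end{proof}

\end{document}
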